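\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\dV}{\,dV}

\begin{document}

\title{Non-uniqueness of the extremal Myers--Perry horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every odd spacetime dimension $D\geq 7$ we construct smooth vacuum extremal
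horizons on $S^{D-2}$ which are invariant under a maximal torus of rotations and
are not Myers--Perry horizons. Each of them has the same rotational symmetries
and the same angular momenta as an extremal Myers--Perry horizon, but a different
area. Both larger and smaller areas occur. Thus the classification of spherical
extremal horizons, and the formula for their area in terms of the angular
momenta, do not extend from dimensions four and five to these dimensions.
\end{abstract}

\maketitle

\section{Overview of extremal horizons in dimensions four and five}

Let $M$ be a compact cross-section of a degenerate Killing horizon in a
Ricci-flat spacetime of dimension $D$. It has dimension $D-2$, and it inherits a
Riemannian metric $g$ and a $1$-form $X$ satisfying
\begin{equation}\label{horizon}
\Ric_g=\tfrac12X\otimes X-\tfrac12\cL_{X^\sharp}g .
\end{equation}
Conversely, every solution of \eqref{horizon} determines a Ricci-flat spacetime,
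its near-horizon geometry. Equation \eqref{horizon} does not involve the exterior
of the black hole, so solving it is the first step in any classification of
extremal black holes. We refer to the survey of Kunduri and Lucietti
\cite{KLreview}.

For $D=4$ the solutions are completely known. H\'aj\'\i\v cek \cite{Haj} and
Lewandowski and Paw\l owski \cite{LP} showed that an axisymmetric solution on
$S^2$ is an extremal Kerr horizon. Dunajski and Lucietti \cite{DL} removed the
symmetry assumption. They proved, in all dimensions, that a compact solution with
non-gradient $X$ has a Killing field.

For $D=5$, the solutions with two commuting rotations were classified by Kunduri
and Lucietti \cite{KL5}. On $S^3$ they are the horizons of the extremal
Myers--Perry and Kaluza--Klein black holes. Hollands and Ishibashi \cite{HI}
extended the classification to solutions with $D-3$ commuting rotations. In all
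these cases the area is determined by the torus action and the angular momenta,
see \cite{Hol}. It equals $8\pi|J|$ on $S^2$ and $8\pi\sqrt{|J_1J_2|}$ on $S^3$.

\section{Overview of extremal horizons in higher dimensions}

An asymptotically flat spacetime has at most $\lfloor (D-1)/2\rfloor$ commuting
rotations. For $D\geq 6$ this is less than $D-3$, and the results above do not
apply. The classification of extremal horizons with this amount of symmetry is an
open problem, see \cite{FKLR,KLreview}. The basic examples are the horizons of
the extremal Myers--Perry black holes \cite{MP}, which were computed by Figueras,
Kunduri, Lucietti and Rangamani \cite{FKLR}. Kunduri and Lucietti found infinite
families with other topologies \cite{KLinf}. They also obtained horizons from
Sasaki--Einstein manifolds \cite{KLsas}; on spheres, the new solutions arising in
this way have fewer commuting symmetries. To our knowledge, the Myers--Perry
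horizons have remained the only known solutions on $S^{D-2}$, $D\geq 6$, which
are invariant under a maximal torus.

There were indications that others might exist. Durkee and Reall \cite{DR}
computed the perturbation spectrum of the Myers--Perry near-horizon geometry with
equal angular momenta in dimension $D=2N+3$. One branch of their eigenvalues
vanishes on the harmonics of level $N+1$ on $\CP^N$. Away from extremality, black
holes branching off the Myers--Perry family were predicted from numerical zero
modes \cite{DFMRS} and constructed numerically \cite{DSW,EFM}. A zero mode,
however, need not integrate to a solution. Two questions therefore arise for
extremal horizons on $S^{D-2}$ which are invariant under a maximal torus.
\begin{enumerate}
\item Is every such horizon a Myers--Perry horizon?
\item If not, is its area still determined by its angular momenta?
\end{enumerate}

Our main result, Theorem~\ref{main}, gives a negative answer to both questions in
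every odd dimension $D\geq 7$. Write $D=2(p+q)+1$ with $p>q\geq 1$. Prescribe the
angular momentum $J'$ in $p$ of the rotation planes and $J''$ in the other $q$.
Whenever $J'/J''$ is close to $1$ and different from $1$, we find a second
horizon with these angular momenta. It is larger than the Myers--Perry horizon if
$J'>J''$ and smaller if $J'<J''$.

The proof treats horizons as critical points of an Einstein--Hilbert functional,
which O'Neill's formula turns into a functional on the base $\CP^N$ of the Hopf
fibration. We show that the zero mode is the only one with $U(p)\times U(q)$
symmetry. Both this mode and the tangent vector of the Myers--Perry family keep
the base conformally K\"ahler. This allows us to compute the third derivative of
the functional in closed form, for all $N$ at once. Its two relevant coefficients
do not vanish, so a second curve of solutions crosses the Myers--Perry family. In
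the last section we compare the areas along the two curves.

We do not treat even dimensions. We also leave open whether the new horizons
belong to asymptotically flat black holes.

\section{Preliminaries, notation and known results}

Throughout, $\Delta=\diver\nabla$ has nonpositive spectrum.

\subsection{Extremal horizons as critical points}

\begin{definition}
An \emph{extremal horizon} is a closed connected Riemannian manifold $(M,g)$ with
a $1$-form $X$ satisfying \eqref{horizon}. Its \emph{area} is $\vol(M,g)$. Its
\emph{angular momentum} with respect to a Killing field $\zeta$ is
\[
J(\zeta):=\frac1{16\pi}\int_M X(\zeta)\dV_g .
\]
An isomorphism of horizons is an isometry which preserves $X$.
\end{definition}

Equation \eqref{horizon} and the linear form $j:=16\pi J/\vol(M,g)$ do not change
when $g$ is multiplied by a constant.

For a vector field $K$, a metric $g$ and a function $\Gamma>0$ we set
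\begin{equation}\label{functional}
\cE_K(g,\Gamma):=\frac1{\vol(M,g)}\int_M\Bigl(\Gamma\Scal_g
+\frac{|d\Gamma|^2+|K|^2}{2\Gamma}\Bigr)\dV_g .
\end{equation}
This is a normalized form of the entropy function of \cite{AGJST}. It is
invariant under diffeomorphisms preserving $\pm K$, and under the scaling
$(g,\Gamma)\mapsto(\lambda g,\lambda\Gamma)$. The following decomposition of $X$
is the one used in \cite{KL5,DL}.

\begin{lemma}\label{critical}
Assume that the flow of $K$ preserves $g$ and $\Gamma$, and put
$X:=(K^\flat-d\Gamma)/\Gamma$. Then $(M,g,X)$ is an extremal horizon if and only
if $(g,\Gamma)$ is a critical point of $\cE_K$. The Euler--Lagrange equations are
\begin{gather}
H:=\Ric_g-\frac{\nabla^2\Gamma}{\Gamma}
+\frac{d\Gamma\otimes d\Gamma-K^\flat\otimes K^\flat}{2\Gamma^2}=0,\label{EL1}\\
u:=\frac{|K|^2}{\Gamma}-\Delta\Gamma-\cE_K(g,\Gamma)=0.\label{EL2}
\end{gather}
\end{lemma}

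\begin{proof}
As $K$ is a Killing field, \eqref{horizon} is the equation $H=0$. The first
variation is
\[
\vol(M,g)\,d\cE_K(\dot g,\dot\Gamma)=\int_M\Bigl(\bigl\langle
\tfrac12(u+\Gamma\tr H)g-\Gamma H,\dot g\bigr\rangle+\dot\Gamma\tr H\Bigr)\dV_g .
\]
It vanishes exactly when $H=0$ and $u=0$. Suppose only that $H=0$. The flow of
$\nabla u$ preserves $K$, hence also $\cE_K$. This gives $\int u\Delta u=0$, so
$u$ is constant. Scale invariance then gives $u=0$.
\end{proof}

Let $(g_s,\Gamma_s)$ be a curve of critical points of $\cE_{K_s}$. Assume that
they are invariant under a fixed torus whose Lie algebra contains all $K_s$, and
denote the critical values by $e(s)$. Integrating \eqref{EL2} and differentiating
\eqref{functional}, we obtain
\begin{equation}\label{envelope}
e(s)=j_s(K_s),\qquad e'(s)=j_s(K_s').
\end{equation}

\subsection{The Myers--Perry horizons}\label{secMP}

From now on $D=2N+3$ and $M=S^{2N+1}\subset\mathbb C^{N+1}$. We use the
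coordinates $z_i=|z_i|e^{\sqrt{-1}\varphi_i}$ and write
$J_i:=J(\partial_{\varphi_i})$.

\begin{proposition}[Myers--Perry \cite{MP}, Figueras--Kunduri--Lucietti--Rangamani
\cite{FKLR}]\label{MP}
Let $a_1,\dots,a_{N+1}>0$ satisfy $\sum(1+a_i^2)^{-1}=1$, and put
$F:=\sum|z_i|^2/(1+a_i^2)$. Then
\begin{gather*}
g=2\sum_i(1+a_i^2)|dz_i|^2+\frac2F\Bigl(\sum_ia_i|z_i|^2d\varphi_i\Bigr)^2,\\
\Gamma=(N+1)F,\qquad
K=(N+1)\sum_i\frac{a_i}{(1+a_i^2)^2}\,\partial_{\varphi_i}
\end{gather*}
define an extremal horizon, and $j(\partial_{\varphi_i})=2a_i$. Up to scaling and
reflections, these are all extremal Myers--Perry horizons in dimension $D$.
\end{proposition}

In particular, every list of positive angular momenta belongs to exactly one
extremal Myers--Perry horizon.

We fix integers $p>q\geq1$ with $p+q=N+1$, so that $N\geq2$. Let $G$ be the group
generated by $U(p)\times U(q)$ and complex conjugation. We define
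\[
x:=\sum_{i\leq p}|z_i|^2,\qquad Z:=x-\frac p{N+1}=\sum_i\epsilon_i|z_i|^2 ,
\]
where $\epsilon_i=q/(N+1)$ for $i\leq p$ and $\epsilon_i=-p/(N+1)$ for $i>p$. For
small $|s|$, let $(g_s,\Gamma_s,K_s)$ be the Myers--Perry horizon with
\[
\frac{N+1}{1+a_i^2}=1-2s\epsilon_i .
\]
The pair $(g_s,\Gamma_s)$ is $G$-invariant, and
\begin{equation}\label{MPcurve}
\Gamma_s=1-2sZ,\qquad \frac{J_1}{J_{N+1}}=1+\frac{N+1}N\,s+O(s^2).
\end{equation}

At $s=0$ we have $a_i^2=N$, and $g_0$ is a Berger metric. Let $h_0$ be the
Fubini--Study metric on $B:=\CP^N$ with $\Ric_{h_0}=h_0$, and let $\omega$ be its
K\"ahler form. With $\theta:=\sqrt2(N+1)\sum|z_i|^2d\varphi_i$ we have
\[
g_0=h_0+\theta^2,\qquad d\theta=\sqrt2\,\omega,\qquad \Gamma_0=1,\qquad
|K_0|^2=\cE_{K_0}(g_0,1)=2N .
\]
The field $K_0$ is tangent to the Hopf fibres, and
\begin{equation}\label{mu}
\theta(K_s)=\theta(K_0)\bigl(1+\mu_0sZ\bigr)+O(s^2),\qquad
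\mu_0:=-\frac{3N-1}N .
\end{equation}

\subsection{Curvature of circle bundles and harmonics on the base}

A metric on $M$ which is invariant under the Hopf action has the form
$g=h+\ell^2\vartheta^2$. Here $h$, $\ell$ and $\vartheta-\theta$ are pulled back
from $B$. Put $\Omega:=d\vartheta$, and let $e_0$ be the unit vertical vector.
O'Neill's formulas \cite[Chapter~9]{Besse} give
\begin{equation}\label{oneill}
\begin{aligned}
\Ric_g|_{\mathrm{hor}}&=\Ric_h-\tfrac12\ell^2\,\Omega\circ\Omega
-\ell^{-1}\nabla^2\ell,\\
\Ric_g(e_0,e_0)&=\tfrac14\ell^2|\Omega|^2-\ell^{-1}\Delta\ell,\\
\Scal_g&=\Scal_h-\tfrac14\ell^2|\Omega|^2-2\ell^{-1}\Delta\ell,
\end{aligned}
\end{equation}
where $(\Omega\circ\Omega)_{ab}=\Omega_{ac}\Omega_b{}^c$ and
$|\Omega|^2=\Omega_{ab}\Omega^{ab}$. The last formula, and the resulting
reduction of the total scalar curvature to the base, can be found in this form in
\cite{AMP}.

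On $B$ we normalize $d^c$ by $dd^c=\sqrt{-1}\partial\bar\partial$. We regard a
real $(1,1)$-form as a Hermitian endomorphism, so that $\tr\omega=N$ and
$\tr dd^cv=\frac12\Delta v$. We write $\nabla^{2,+}v$ for the Hermitian part of
the Hessian. It is the symmetric tensor corresponding to $dd^cv$.

The Laplacian of $h_0$ has eigenspaces $\mathcal H_\kappa$, $\kappa\geq0$, with
eigenvalues
\[
-2m_\kappa,\qquad m_\kappa:=\frac{\kappa(\kappa+N)}{N+1}.
\]
The function $x$ pushes the volume of $B$ forward to a multiple of
$x^{p-1}(1-x)^{q-1}dx$. The $G$-invariant part of $\mathcal H_\kappa$ is spanned
by the Jacobi polynomial $P_\kappa^{(p-1,q-1)}(1-2x)$. In particular
$Z\in\mathcal H_1$. We set
\[
Y:=P_{N+1}^{(p-1,q-1)}(1-2x),\qquad m:=m_{N+1}=2N+1 .
\]
We will need the following fact about products of Jacobi polynomials.

\begin{proposition}[Gasper \cite{Gasper}; for strict positivity see also
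\cite{Kahler}]\label{gasper}
Let $\alpha>\beta\geq0$, and write
$P_k^{(\alpha,\beta)}P_l^{(\alpha,\beta)}
=\sum_{r=|k-l|}^{k+l}b_rP_r^{(\alpha,\beta)}$. Then all $b_r$ are positive.
\end{proposition}

\subsection{A bifurcation lemma}

Write $U_s:=(g_s,\Gamma_s)$. We call a variation of $U_0$ \emph{trivial} if it
has the form $\cL_WU_0+cU_0$, where $W$ is a $G$-invariant vector field and
$c\in\mathbb R$. Such a field $W$ commutes with every $K_s$. The next lemma is
bifurcation from a simple eigenvalue \cite{CR}, carried out in Ebin's slice
\cite{Ebin}.

\begin{lemma}\label{LS}
Assume that the $G$-invariant kernel of the Hessian of $\cE_{K_0}$ at $U_0$ is
spanned by the trivial variations and one nontrivial variation $w$. Let
$\widetilde U(s,t)$ be a smooth family of $G$-invariant pairs with
$\widetilde U(0,0)=U_0$. Assume that its first derivatives at the origin are
$U_0'$ and $w$, up to trivial variations. Let $c_1$ and $c_2$ be the coefficients
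of $st^2$ and $t^3$ in the Taylor series of $\cE_{K_s}(\widetilde U(s,t))$.

If $c_2\neq0$, then there is a smooth curve $\widehat U_s$ of smooth
$G$-invariant critical points of $\cE_{K_s}$ with $\widehat U_0=U_0$ and
\[
\cE_{K_s}(\widehat U_s)=\cE_{K_s}(U_s)+\frac{4c_1^3}{27c_2^2}\,s^3+O(s^4).
\]
\end{lemma}

\begin{proof}
We work with $G$-invariant pairs of class $C^{2,\alpha}$, and take gradients with
respect to the $L^2$-product of $g_0$. The gradient at an invariant pair is
invariant, so it suffices to consider invariant variations. Let $\cS$ be the
orthogonal complement of the trivial variations. It consists of the pairs
$(k,\gamma)$ with $\diver k=0$ and $\int(\tr k+\gamma)=0$. Let $\Pi$ be the
projection onto $\cS$.

The Hessian $L$ at $U_0$ is formally self-adjoint. It annihilates the trivial
variations, and hence takes values in $\cS$. For $\diver k=0$, the leading part
of its quadratic form is a multiple of
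\[
\int_M\Bigl(-\tfrac14|\nabla k|^2+\tfrac14|d\tr k|^2
+\langle d\gamma,d\tr k\rangle+\tfrac12|d\gamma|^2\Bigr)\dV .
\]
The symbol at a covector $\xi$ acts on pairs in which $k$ is a symmetric form on
the $2N$-dimensional space $\xi^\perp$. It is negative definite on trace-free
$k$. Its block in $(\tr k,\gamma)$ has determinant
$\frac18(1-\frac1{2N})-\frac14\neq0$. Thus $L+\diver^*\diver$ is elliptic. It
follows that $L\colon\cS\cap C^{2,\alpha}\to\cS\cap C^{0,\alpha}$ is Fredholm,
and that its range is the orthogonal complement of its kernel. We may assume that
$w\in\cS$. Then this kernel is $\mathbb Rw$.

Suppose that $U\in U_0+\cS$ is close to $U_0$ and $\Pi\nabla\cE_{K_s}(U)=0$. Then
$\nabla\cE_{K_s}(U)=\cL_WU_0+cU_0$, where we take $W$ orthogonal to the Killing
fields. By invariance of the functional, the gradient is orthogonal to
$\cL_WU+cU$. This vector differs from the gradient by at most
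$C\|U-U_0\|_{C^1}(\|W\|_{H^1}+|c|)$ in $L^2$. Korn's inequality now gives $W=0$
and $c=0$. So $U$ is a critical point, and it is smooth by elliptic regularity.

After applying a smooth curve of equivariant diffeomorphisms and scalings, we may
assume that $U_s\in U_0+\cS$. The implicit function theorem gives a smooth family
\[
U(s,t)=U_s+tw+\rho(s,t),\qquad \rho(s,t)\in\cS\cap w^\perp,
\]
such that $\Pi\nabla\cE_{K_s}(U(s,t))\in\mathbb Rw$. It satisfies $\rho(s,0)=0$
and $d\rho(0,0)=0$. Put $\Phi(s,t):=\cE_{K_s}(U(s,t))$. Then $U(s,t)$ is critical
exactly when $\partial_t\Phi(s,t)=0$. In particular $\partial_t\Phi(s,0)=0$.

We can also apply diffeomorphisms and scalings to $\widetilde U$, so that
$U-\widetilde U=O(s^2+t^2)$. The gradient of $\cE_{K_s}$ at $U(s,t)$ is
$O(s^2+t^2)$ as well. Hence $\Phi$ and $\cE_{K_s}(\widetilde U)$ have the same
Taylor polynomial of order three. This shows that
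\[
\Phi(s,t)=\Phi(s,0)+t^2\bigl(c_1s+c_2t+O(s^2+t^2)\bigr).
\]
The smooth function $t^{-1}\partial_t\Phi=2c_1s+3c_2t+O(s^2+t^2)$ vanishes along
a curve $t(s)=-2c_1s/(3c_2)+O(s^2)$. We set $\widehat U_s:=U(s,t(s))$.
\end{proof}

\section{Horizons near the Berger metric}

\subsection{The functional for conformally K\"ahler bases}

Let $\tau,\phi,\gamma,v,f$ be smooth functions of $x$, with $v$ small. Let $h_v$
be the K\"ahler metric with K\"ahler form $\omega_v:=\omega+dd^cv$. We consider
the $G$-invariant pairs
\begin{equation}\label{ansatz}
g=e^{2\tau}h_v+e^{2\phi}\bigl(\theta+\sqrt2\,d^c(v+f)\bigr)^2,\qquad
\Gamma=e^\gamma .
\end{equation}
Here $\Omega=\sqrt2(\omega_v+\beta)$ with $\beta:=dd^cf$. We abbreviate
\begin{align*}
S&:=\phi+\gamma+(2N-2)\tau, & T_1&:=3\phi+\gamma+(2N-4)\tau,\\
T_2&:=3\phi-\gamma+2N\tau, & T_3&:=\phi+2N\tau .
\end{align*}
Let $\cI$ be $\vol(M,g)\,(\cE_{K_s}(g,\Gamma)-2N)$, divided by the $g_0$-length
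of the fibres. We insert \eqref{oneill} and the conformal transformation law of
the scalar curvature, and integrate by parts. Up to an error $O(s^2)$, this gives
\begin{equation}\label{reduced}
\begin{split}
\cI=\int_B\Bigl(&e^S(\Scal_v+\cG)
-e^{T_1}\bigl(N+2\tr_v\beta+\tr_v\beta^2\bigr)\\
&+Ne^{T_2}\bigl(1+2\mu_0sZ_{v+f}\bigr)-2Ne^{T_3}\Bigr)\dV_v .
\end{split}
\end{equation}
The subscript $v$ refers to the metric $h_v$, and
\begin{align*}
\cG&:=|dS|_v^2+2\langle dS,d\tau\rangle_v-(2N-2)|d\tau|_v^2-|d\phi|_v^2
-\tfrac12|d\gamma|_v^2,\\
Z_{v+f}&:=Z+\tfrac12\langle dZ,d(v+f)\rangle_{h_0}.
\end{align*}
The function $Z_{v+f}$ is the moment map with respect to $\omega_v+\beta$. It
arises when the connection form in \eqref{ansatz} is evaluated on $K_s$. The
horizontal part of $K_s$ contributes only to the error.

\subsection{The linearized equations}

We write first order variations of \eqref{ansatz} as $(\tau,\phi,\gamma,v,f)$.

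\begin{proposition}\label{kernel}
Up to trivial variations, the following hold.
\begin{enumerate}[label=\roman*)]
\item The $G$-invariant kernel of the Hessian of $\cE_{K_0}$ at $U_0$ is spanned
by the nontrivial variation
\[
w:=\bigl(1,\;2N+2,\;-4N,\;2/N,\;2\bigr)\,Y .
\]
\item The tangent vector of the Myers--Perry curve is
$U_0'=(1,\,2,\,-2,\,0,\,1-N)\,Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first put a $G$-invariant variation into normal form. The variation of
$\vartheta$ is a $U(p)\times U(q)$-invariant $1$-form on $B$ which is odd under
conjugation. Hence it is $d^c$ of a function of $x$. The anti-Hermitian part of
the variation of $h$ has the form $r(x)(dx^2-4(d^cx)^2)$, with $r$ smooth on
$[0,1]$. Since $\nabla^2x$ is Hermitian, this is the anti-Hermitian part of
$\nabla^2\psi(x)$ for $\psi''=2r$. We remove it by a trivial variation.

As $N\geq2$, the trace-free part of $\nabla^{2,+}$ has injective symbol. So the
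remaining variation of $h$ can be written as
\[
2\tau h_0+\nabla^{2,+}v+\chi,
\]
where $\chi$ is invariant, Hermitian, trace-free and $L^2$-orthogonal to all
Hessians. The $1$-form $\diver\chi$ is then coclosed. It is also $G$-invariant,
hence exact. Therefore $\diver\chi=0$.

We now linearize \eqref{EL1} and \eqref{EL2}. To treat both assertions together,
we put $\mu=0$ in case i) and $\mu=\mu_0$ in case ii). The variation of $\Ric_h$
is
\[
-(2N-2)\nabla^2\tau-(\Delta\tau)h_0-\tfrac12\nabla^{2,+}\Delta v
+\tfrac12\Delta_L\chi ,
\]
where $\Delta_L$ is the Lichnerowicz Laplacian. The variation of
$\frac12\ell^2\Omega\circ\Omega$ is
$2(\phi-\tau)h_0+\nabla^{2,+}(v+2f)-\chi$. By \eqref{oneill}, the horizontal part
of the linearized equation reads
\begin{equation}\label{L1}
\nabla^2S+\nabla^{2,+}\bigl(\tfrac12\Delta v+v+2f\bigr)
+(\Delta\tau+2\phi-2\tau)h_0=\tfrac12\Delta_L\chi+\chi .
\end{equation}
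The left side is orthogonal to $\chi$. On Hermitian tensors, $\Delta_L$ is the
Hodge Laplacian of $(1,1)$-forms \cite[Chapter~12]{Besse}, which is nonnegative.
Hence $\chi=0$.

The value of the functional does not change to first order, since $\int Z=0$. So
the vertical part of \eqref{EL1} and equation \eqref{EL2} give
\begin{align}
\Delta\phi&=\Delta f+2N(\gamma-2\tau-\mu Z),\label{L2}\\
\Delta\gamma&=2N(2\phi-\gamma+2\mu Z).\label{L3}
\end{align}
For $K=K_0$, the mixed part of \eqref{EL1} is
$\diver_h(\Gamma\ell^3\Omega)=0$. By the K\"ahler identities its linearization is
\begin{equation}\label{L4}
d\bigl(T_1+\tfrac12\Delta f\bigr)=0 .
\end{equation}
These equations are equivariant under $U(N+1)$, so we can solve them in each
$\mathcal H_\kappa$ separately. For a nonzero element of $\mathcal H_\kappa$, the
trace-free part of $\nabla^{2,+}$ is nonzero if $\kappa\geq1$. The anti-Hermitian
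part of its Hessian is nonzero if and only if $\kappa\geq2$.

\begin{itemize}[leftmargin=0.4cm]
\item Let $\kappa=0$. Then $v$ and $f$ play no role, and the equations give
$\phi=\tau$ and $\gamma=2\tau$. This is the scaling.

\item Let $\kappa=1$. The component $v$ is a trivial variation, generated by the
horizontal lift of $\frac12\nabla v$. Equation \eqref{L1} gives $S+2f=0$ and
$\phi=2\tau$. Then \eqref{L2} and \eqref{L3} become
\[
(2N+1)\gamma-(2N-4)\tau=2N\mu Z,\qquad (N-1)\gamma-4N\tau=2N\mu Z .
\]
The only solution is $\gamma=-2\tau$, $f=(1-N)\tau$ and
$(3N-1)\tau=-N\mu Z$. It vanishes for $\mu=0$, and it has $\tau=Z$ for
$\mu=\mu_0$.

\item Let $\kappa\geq2$. Equation \eqref{L1} is equivalent to
\[
S=0,\qquad (m_\kappa-1)v=2f,\qquad \phi=(m_\kappa+1)\tau .
\]
Thus $\gamma=-(m_\kappa+2N-1)\tau$, and \eqref{L3} becomes
\[
(m_\kappa-2N-1)(m_\kappa+N)\,\tau=0 .
\]
Moreover, \eqref{L2} determines $f$ from $\tau$. So the solution vanishes unless
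$\kappa=N+1$. For $\kappa=N+1$ we obtain the multiples of $w$, and these also
satisfy \eqref{L4}.
\end{itemize}
The variation $w$ is nontrivial because its component $\gamma$ is not constant.
This proves i). By \eqref{MPcurve}, the component $\gamma$ of $U_0'$ is $-2Z$. So
$U_0'$ contains no multiple of $w$, and ii) follows.
\end{proof}

\subsection{A second curve of horizons}

\begin{proposition}\label{branch}
There are a number $b<0$ and a smooth curve $\widehat U_s$ of $G$-invariant
critical points of $\cE_{K_s}$ with $\widehat U_0=U_0$ and
\[
\cE_{K_s}(\widehat U_s)=\cE_{K_s}(U_s)+bs^3+O(s^4).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{kernel}, we can apply Lemma~\ref{LS} to the family
\eqref{ansatz} with
\begin{equation}\label{family}
\begin{gathered}
\tau=sZ+tY,\qquad \phi=2sZ+(2N+2)tY,\qquad \gamma=-2sZ-4NtY,\\
v=\tfrac2N\,tY,\qquad f=(1-N)sZ+2tY .
\end{gathered}
\end{equation}
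Along this family, the coefficients of $1$, $s$, $t$, $st$ and $t^2$ in $\cI$
vanish. Hence $c_1\vol(B)$ and $c_2\vol(B)$ are the coefficients of $st^2$ and
$t^3$ in \eqref{reduced}. Put $\sY:=dd^cY$ and
\[
I:=\int_BZY^2\dV,\qquad I_3:=\int_BY^3\dV,\qquad
\Sigma:=\int_BY\bigl((\tr\sY)^2-\tr\sY^2\bigr)\dV .
\]
The expansion of \eqref{reduced} is carried out in the Appendix. Its result is
\begin{align}
c_1\vol(B)&=12\,m\,(3N+1)(3N+2)\,I,\label{c1}\\
c_2\vol(B)&=\frac{8m(4N+1)}N\bigl((N-1)m^2I_3+\Sigma\bigr).\label{c2}
\end{align}
It remains to show that $c_1<0<c_2$.

The three-term recurrence of the Jacobi polynomials gives
\[
\frac{\int_BxY^2\dV}{\int_BY^2\dV}=\frac12+\frac{(p-q)(N-1)}{2(3N+1)(3N+3)} .
\]
Subtracting $p/(N+1)$, we find
\[
I=-\frac{2(p-q)(2N+1)}{3(N+1)(3N+1)}\int_BY^2\dV<0 .
\]

Proposition~\ref{gasper} gives $I_3>0$. To treat $\Sigma$, we note that
$|dx|^2=2x(1-x)/(N+1)$. On the complex orthogonal complement of $\nabla x$, the
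form $(N+1)dd^cx$ has the eigenvalues $1-x$ and $-x$, with multiplicities $p-1$
and $q-1$. Stokes' theorem therefore yields
\begin{align*}
\Sigma&=-\int_BdY\wedge d^cY\wedge\sY\wedge\frac{\omega^{N-2}}{(N-2)!}\\
&=\frac1{(N+1)^2}\int_B\bigl(-Y'(x)\bigr)^3\,\Lambda(x)\,x(1-x)\dV ,
\end{align*}
where $\Lambda(x):=(p-1)(1-x)-(q-1)x$. The measure $x(1-x)\dV$ is the
orthogonality measure of the polynomials $P_k^{(p,q)}(1-2x)$, and $-Y'$ is a
positive multiple of $P_N^{(p,q)}(1-2x)$. The linear function $\Lambda$ is
decreasing, and its mean for this measure is $2(p-q)/(N+3)>0$. So it is a
positive combination of $P_0^{(p,q)}(1-2x)$ and $P_1^{(p,q)}(1-2x)$.
Proposition~\ref{gasper} now gives $\Sigma\geq0$.

Thus $b:=4c_1^3/(27c_2^2)$ is negative.
\end{proof}

\section{Comparison of the areas}

We can now prove the main result. We write $A_{\mathrm{MP}}(J',J'')$ for the area
of the extremal Myers--Perry horizon with
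\begin{equation}\label{momenta}
J_1=\dots=J_p=J',\qquad J_{p+1}=\dots=J_{p+q}=J'' .
\end{equation}

\begin{theorem}\label{main}
Let $p>q\geq1$ and $D=2(p+q)+1$. There are $\varepsilon,C>0$ with the following
property. Let $J',J''>0$, and assume that $\delta:=J'/J''-1$ satisfies
$0<|\delta|<\varepsilon$. Then $S^{D-2}$ carries a smooth
$U(p)\times U(q)$-invariant extremal horizon with the angular momenta
\eqref{momenta} such that:
\begin{enumerate}[label=\roman*)]
\item its area is $A_{\mathrm{MP}}(J',J'')\,\bigl(1+C\delta^3+O(\delta^4)\bigr)$;
\item it is not isomorphic to any extremal Myers--Perry horizon.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{critical}, the pairs $\widehat U_s$ of Proposition~\ref{branch}
define extremal horizons. Let $e(s)$ and $j_s$ belong to $U_s$, and let
$\hat e(s)$ and $\hat\jmath_s$ belong to $\widehat U_s$. By invariance, $j_s$ and
$\hat\jmath_s$ are determined by their values on the centre of
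$\mathfrak u(p)\oplus\mathfrak u(q)$. By \eqref{mu}, the fields $K_s$ and $K_s'$
form a basis of this centre. Since $\hat e-e=bs^3+O(s^4)$, formula
\eqref{envelope} gives
\[
\hat\jmath_s=j_s+O(s^2).
\]
Together with \eqref{MPcurve}, this shows that $\widehat U_s$ has
$\delta=\frac{N+1}Ns+O(s^2)$. So every small $\delta$ occurs, and a scaling
produces the prescribed values $J'$ and $J''$.

\begin{enumerate}[label=\roman*),leftmargin=0.6cm]
\item The Myers--Perry horizon with the same $\delta$ as $\widehat U_s$ is
$U_\sigma$, where $\sigma=s+O(s^2)$. Thus $\hat\jmath_s=\lambda j_\sigma$ for
some $\lambda>0$. The two identities in \eqref{envelope} imply $j_s'(K_s)=0$.
Hence
\[
j_\sigma(K_s)=e(s)+O\bigl((\sigma-s)^2\bigr)=e(s)+O(s^4),
\]
and therefore
\[
\lambda=\frac{\hat e(s)}{j_\sigma(K_s)}=1+\frac b{2N}\,s^3+O(s^4).
\]
If both horizons are scaled to have the same angular momenta, the ratio of their
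areas is $1/\lambda$, by the definition of $j$. As $b<0$, this proves i).

\item Suppose that the new horizon is isomorphic to a Myers--Perry horizon. A
torus acting effectively on $S^{2N+1}$ has dimension at most $N+1$. So the
standard torus is maximal in both automorphism groups. Maximal tori are
conjugate, and we may assume that the isomorphism normalizes the standard torus.
It then permutes the fields $\pm\partial_{\varphi_i}$, because these generate the
only circles with a fixed point set of codimension two. Hence the numbers $|J_i|$
of the two horizons agree up to order. By Proposition~\ref{MP}, the area of the
new horizon is then $A_{\mathrm{MP}}(J',J'')$. For small $\delta\neq0$ this
contradicts i).\qedhere
\end{enumerate}
\end{proof}

Taking $q=1$ and both signs of $\delta$, we obtain:

\begin{corollary}
Let $D\geq7$ be odd. The area of an extremal horizon on $S^{D-2}$ which is
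invariant under a maximal torus is not a function of its angular momenta. The
Myers--Perry area is neither an upper nor a lower bound for it.\qed
\end{corollary}

\appendix
\section{}

We expand \eqref{reduced} along the family \eqref{family}. With $c:=2/N$ and
$\sZ:=dd^cZ$ we have
\begin{gather*}
S=(2N-2)sZ,\qquad \beta=(1-N)s\sZ+2t\sY,\qquad \omega_v=\omega+ct\sY,\\
T_1=2NsZ+2mtY,\qquad T_2=(2N+8)sZ+6mtY,\\
T_3=(2N+2)sZ+2mtY,\\
\cG=-2m(3N+1)\,t^2|dY|_v^2-8m\,st\,\langle dZ,dY\rangle_v+O(s^2).
\end{gather*}
Moreover $\tr\sZ=-Z$ and $\tr\sY=-mY$. Integrals are taken over $(B,h_0)$ unless
another volume form is indicated. For $(1,1)$-forms we define
\[
\sigma_k(\beta_1,\dots,\beta_k)\dV
:=\beta_1\wedge\dots\wedge\beta_k\wedge\frac{\omega^{N-k}}{(N-k)!},
\]
and $\sigma_k:=0$ for $k>N$. Then
\begin{align*}
\sigma_2(\beta_1,\beta_2)&=\tr\beta_1\tr\beta_2-\tr\beta_1\beta_2,\\
\sigma_3(\beta_1,\beta_2,\beta_2)&=\tr\beta_1\,\sigma_2(\beta_2,\beta_2)
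-2\tr\beta_2\tr\beta_1\beta_2+2\tr\beta_1\beta_2^2 .
\end{align*}
By Stokes' theorem, $\int\psi_1\,\sigma_2(dd^c\psi_2,dd^c\psi_3)$ is symmetric in
$\psi_1,\psi_2,\psi_3$, and $\sigma_k$ of exact forms has integral zero. Omitting
terms which contribute to neither coefficient, we have
\begin{equation}\label{expansions}
\begin{aligned}
dV_v&=\bigl(1-cmtY+\tfrac12c^2t^2\sigma_2(\sY,\sY)\bigr)\dV,\\
\tr_v\beta\dV_v&=\bigl(\tr\beta+ct\,\sigma_2(\beta,\sY)\bigr)\dV,\\
\tr_v\beta^2\dV_v&=\bigl((1-cmtY)\tr\beta^2-2ct\tr\sY\beta^2\bigr)\dV,\\
\int\langle d\psi,dY\rangle_v\dV_v
&=\int\langle d\psi,dY\rangle-2ct\int\psi\,\sigma_2(\sY,\sY).
\end{aligned}
\end{equation}

\subsection{Computation of the coefficient of $st^2$}

Integration by parts gives
\[
\int Y\langle dZ,dY\rangle=I,\qquad \int Z|dY|^2=(2m-1)I .
\]
The Hessian of $Z$ is Hermitian. So Bochner's formula reads
\[
(\Delta+2m)\langle dZ,dY\rangle=2\langle\nabla^2Z,\nabla^2Y\rangle=4\tr\sZ\sY ,
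\]
and hence $\int Y\tr\sZ\sY=0$. The properties of $\sigma_2$ and $\sigma_3$ then
give
\begin{gather*}
\int Z\sigma_2(\sY,\sY)=\int Y\sigma_2(\sZ,\sY)=mI,\\
\int Z\tr\sY^2=2NmI,\qquad \int\tr\sZ\sY^2=\tfrac12mI .
\end{gather*}
We write $[Q]$ for the coefficient of $st^2$ in $\int Q\dV_v$, divided by $mI$.

The Ricci form of $h_v$ is $\omega-dd^c\log\det(1+ct\sY)$. So the coefficient of
$t^2$ in $\Scal_v\dV_v$ is
\[
c^2\bigl((N-2+2m)\,\sigma_2(\sY,\sY)+\tfrac12\Delta\tr\sY^2\bigr)\dV .
\]
Its integral against $Z$ is $3Nc^2mI$. Using this and \eqref{expansions}, we
obtain
\begin{align*}
[e^S\Scal_v]&=(2N-2)\,3Nc^2=24-24/N,\\
[e^S\cG]&=-4(N-1)(3N+1)(2m-1)+16cm\\
&=-48N^3+20N^2+24N+68+32/N,\\
[-2e^{T_1}\tr_v\beta]&=-4N(2c-4m)-4(N-1)(1-c)m\\
&=24N^2+36N-20-8/N,\\
[-e^{T_1}\tr_v\beta^2]&=-16N^2-4c(N-1)=-16N^2-8+8/N .
\end{align*}
For real numbers $k$ and $l$ we have
\[
[e^{ksZ+lmtY}]=P(k,l):=k\bigl(\tfrac12l^2m-lcm+\tfrac12c^2\bigr).
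\]
The remaining terms are therefore
\begin{align*}
[-Ne^{T_1}]&=-NP(2N,2)=-8N^3+12N^2+8N-4,\\
[Ne^{T_2}(1+2\mu_0sZ_{v+f})]&=NP(2N+8+2\mu_0,6)+N\mu_0(c+2)(6-c)\\
&=72N^3+60N^2-44,\\
[-2Ne^{T_3}]&=-2NP(2N+2,2)\\
&=-16N^3+8N^2+40N+8-8/N .
\end{align*}
The sum of these seven contributions is
\[
108N^2+108N+24=12(3N+1)(3N+2),
\]
which is \eqref{c1}.

\subsection{Computation of the coefficient of $t^3$}

We set $s=0$. The definition of $\Sigma$ and the identity
$\int\sigma_3(\sY,\sY,\sY)=0$ give
\[
\int Y\tr\sY^2=m^2I_3-\Sigma,\qquad \int\tr\sY^3=-m^3I_3+\tfrac32m\Sigma .
\]
We write $\{Q\}$ for the coefficient of $t^3$ in $\int Q\dV_v$, divided by $m$.
The total scalar curvature depends only on the K\"ahler class, so
$\{\Scal_v\}=0$. From \eqref{expansions} we obtain
\[
\{e^{lmtY}\}=\bigl(\tfrac16l^3-\tfrac12cl^2\bigr)m^2I_3+\tfrac12c^2l\,\Sigma ,
\]
and
\begin{align*}
\{\cG\}&=4c(3N+1)\Sigma,\\
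\{-2e^{T_1}\tr_v\beta\}&=8m^2I_3-8c\Sigma,\\
\{-e^{T_1}\tr_v\beta^2\}&=-(8+4c)m^2I_3+(8+8c)\Sigma,\\
\{N(e^{T_2}-e^{T_1}-2e^{T_3})\}&=(32N-24)m^2I_3 .
\end{align*}
Their sum is
\[
\Bigl(32N-24-\frac8N\Bigr)m^2I_3+\Bigl(32+\frac8N\Bigr)\Sigma
=\frac{8(4N+1)}N\bigl((N-1)m^2I_3+\Sigma\bigr),
\]
which is \eqref{c2}.

\end{document}
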